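\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\title{Einstein nilpotent Lie groups in dimension seven\\ and in Lorentzian signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\ric}{ric}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
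\begin{document}
\maketitle

\begin{abstract}
We prove that a seven-dimensional nilpotent Lie group has a left-invariant
pseudoriemannian Einstein metric with scalar curvature $s\neq0$ if and only if
all derivations of its Lie algebra are traceless. Every indefinite signature
other than the Lorentzian one occurs in this dimension, with either sign of $s$.

We also construct Lorentzian Einstein nilpotent Lie groups with $s<0$, in
dimension $19$ and in every sufficiently large dimension. It follows that all
but finitely many indefinite signatures are realized by Einstein nilpotent Lie
groups with $s\neq0$.
\end{abstract}

A left-invariant Riemannian metric on a nonabelian nilpotent Lie group is never
Einstein \cite{Milnor}. Indefinite metrics behave differently: Conti and Rossi
\cite{CR} found Einstein metrics with $s\neq0$ in dimension eight, in every
indefinite signature. They also proved that such a metric forces all derivations
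to be traceless. This excludes dimension $\leq6$, and in dimension seven it
leaves nine Lie algebras and two one-parameter families.

Fern\'andez, Freibert and S\'anchez \cite{FFS} constructed a metric on one of the
nine. Examples in each dimension $\geq8$ were given in \cite{CRnice}, and it was
asked in \cite[Question~3.6]{CRsurvey} whether all characteristically nilpotent
Lie algebras carry one. Conti \cite{Conti} has recently shown that the answer is
negative in every dimension $\geq8$. In the same paper he announces that all the
seven-dimensional candidates do carry a metric, deferring the construction to a
separate work, which we have not seen.

Less is known about the possible signatures. We write $(n_+,n_-)$ for a signature
with $n_+$ plus signs, and call $(n-1,1)$ Lorentzian. The example of \cite{FFS}
has signature $(3,4)$. The Lorentzian example of \cite{CR} has $s>0$, and
Boucetta and Tibssirte \cite{BT} proved that $s$ cannot be negative for a
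Lorentzian Einstein metric on a $3$-step nilpotent Lie algebra with nondegenerate
centre. We are not aware of an earlier Lorentzian example with $s<0$.

\smallskip
In this paper we first give a proof of the statement announced in \cite{Conti}
(Theorem~\ref{thm:seven}). The isolated Lie algebras are mostly handled by
explicit formulae. For the two families we reduce the Einstein condition to a
system of $2\times2$ matrix equations, and follow two curves of solutions. The
first curve is explicit, and the second is obtained from a degree argument. The
construction realizes the signatures $(5,2)$, $(4,3)$, $(3,4)$, $(2,5)$ with both
signs of $s$ (Corollary~\ref{cor:sevensig}).

In the last section we obtain Lorentzian Einstein metrics with $s<0$ in all large
dimensions (Theorem~\ref{thm:lorentz}). Combining the two constructions extends
the result of \cite{CR} on signatures from dimension eight to all large
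dimensions (Corollary~\ref{cor:allsig}). We do not decide whether a Lorentzian
example exists in dimension seven.

\section{Einstein metrics and structure constants}
All metrics are left-invariant, and are viewed as scalar products on the Lie
algebra. We describe a Lie algebra by listing $de^1,\dots,de^n$, where
$de^k=\sum_{i<j}c_{ijk}e^{ij}$ and $c_{jik}=-c_{ijk}$. By
\cite[Proposition~2.1]{CR}, a metric on a nilpotent Lie algebra satisfies
\begin{equation}\label{eq:ricci}
2\Ric(v,w)=\langle dv^\flat,dw^\flat\rangle-\langle\ad v,\ad w\rangle .
\end{equation}
Complex frames allow us to treat all signatures at once.

\begin{lemma}\label{lem:real}
Let $c_{ijk}$ be the structure constants of a complex nilpotent Lie algebra, with
\begin{equation}\label{eq:E}
\sum_{i<j}c_{ijk}c_{ijl}-\sum_{i,j}c_{kij}c_{lij}=\delta_{kl}\qquad\text{for all }k,l.
\end{equation}
Suppose that there are signs $\epsilon_i$ such that each
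$\epsilon_i\epsilon_j\epsilon_kc_{ijk}^2$ is real and nonnegative. Then the
vectors $\sqrt{\epsilon_k}\,e_k$ span a real Lie algebra on which
$\sum e^k\otimes e^k$ is a metric of signature $\epsilon$ with
$\ric=\frac12\mathrm{Id}$.
\end{lemma}
\begin{proof}
The structure constants in the new basis are real, and \eqref{eq:ricci} extends
complex-bilinearly.
\end{proof}

Let $q,h$ be symmetric bilinear forms and $\ell$ a linear form on $\R^2$, with
coordinates $\xi_1,\xi_2$. Let $\n(q,\ell,h)$ be the Lie algebra
\[
\Bigl(0,0,e^{12},e^{13},e^{23},\sum q_{ij}e^i\wedge e^{3+j},\
\ell\wedge e^6+e^3\wedge\eta+\sum h_{ij}e^i\wedge e^{3+j}\Bigr),
\]
where the combination $\eta$ of $e^4,e^5$ is determined by $d^2=0$. Its
isomorphism class is unchanged by the action of $\mathrm{GL}(2,\R)$, by rescaling
any one of $q,\ell,h$, and by adding a multiple of $q$ to $h$. In this notation,
and with the labels of \cite{Gong}, the results of \cite[Section~4]{CR} read as
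follows.

\begin{theorem}[\cite{CR}]\label{thm:CR}
If a nilpotent Lie algebra has an Einstein metric with $s\neq0$, then its
derivations are traceless. In dimension seven, the nilpotent Lie algebras with
traceless derivations are
\[
\begin{array}{ll}
123457E&(0,0,12,13,14,15+23,16+23+24)\\
123457H,\ H_1&(0,0,12,13,14+23,15+24,16+25\pm23)\\
123457F&(0,0,12,13,14,15+23,16+24+25-34)\\
12457G&(0,0,12,13,0,14+23+25,15+26-34)\\
13457I&\n(\xi_1^2,\ \xi_1+\xi_2,\ \xi_2^2)\\
12457J,\ J_1&\n(\xi_1\xi_2,\ \xi_1,\ \xi_1^2\pm\xi_2^2)\\
12457N&\n(\xi_1\xi_2,\ \xi_1+\xi_2,\ \xi_1^2+\lambda\xi_2^2)\\
12457N_1&\n(\xi_1^2+\xi_2^2,\ \xi_1,\ \xi_2^2)\\
12457N_2&\n(\xi_1^2+\xi_2^2,\ \xi_1,\ 2\xi_1\xi_2+\lambda\xi_2^2),\quad\lambda\geq0.
\end{array}
\]
\end{theorem}

Three entries are easy to recognize. Only $123457F$ is $6$-step with nonabelian
derived algebra. Only $12457G$ has three generators. Only $13457I$ has the form
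$\n(q,\ell,h)$ with $q$ of rank one; this rank is an invariant, being the rank of
the bracket $\g/\g^1\times\g^2/\g^3\to\g^3/\g^4$, where $\g^1=[\g,\g]$ and
$\g^{j+1}=[\g,\g^j]$.

The last three rows can be treated together. Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, let $e$ span
$\ker\ell$, and set
\begin{equation}\label{eq:D}
D=2\det q\;h(e,e)-q(e,e)\tr(h\adj q),\qquad
\iota=\left|\frac{\det q\;h(e,Jqe)^2}{D^2}\right| .
\end{equation}

\begin{lemma}\label{lem:iota}
If $\det q\neq0$, $q(e,e)\neq0$ and $h\notin\R q$, then $\iota\in[0,\infty]$ is
well defined and continuous in $(q,\ell,h)$. Together with the sign of $\det q$,
it determines $\n(q,\ell,h)$ up to isomorphism.
\end{lemma}
\begin{proof}
The operations listed above preserve $\iota$, even when performed over $\C$. They
reduce the triple to $q=\xi_1^2\pm\xi_2^2$, $\ell=\xi_1$,
$h=h_0\xi_2^2+2h_1\xi_1\xi_2$, with $h_0,h_1\geq0$ not both zero. Then $D=\pm h_0$
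and $\iota=h_1^2/h_0^2$.
\end{proof}

We denote this Lie algebra by $\n_\pm(\iota)$. Every Lie algebra in the last three
rows is of this form. The condition $h\notin\R q$ is automatic in the presence of
an Einstein metric with $s\ne0$, because $\n(q,\ell,0)$ is positively graded.

\section{Filiform Lie algebras}
The Lie algebra $123457E$ has an Einstein metric with $s\neq0$ by
\cite[Theorem~2.2]{FFS}. Here we treat the other three filiform cases.

\begin{proposition}\label{prop:filiform}
The Lie algebras $123457H$, $123457H_1$ and $123457F$ have Einstein metrics with
$s>0$.
\end{proposition}
\begin{proof}
Let $t=13+3\sqrt{11}$, so that $t^2-26t+70=0$. Choose $\alpha^2=t-7$,
$\beta^2=-t$, $\xi^2=t+2$, and put $\eta=\beta\xi/\alpha$; then $\eta^2=10-2t$.
Consider
\begin{multline*}
\bigl(0,0,\sqrt5\,e^{12},\beta e^{13},\alpha e^{14}+\beta e^{23},
2i(e^{15}+e^{24})+\xi e^{13},\\ \alpha e^{16}+2ie^{25}+\eta e^{14}-\xi e^{23}\bigr).
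\end{multline*}
We have $d^2=0$. The off-diagonal entries of \eqref{eq:E} are zero or
$\pm(\beta\xi-\alpha\eta)$, and substituting the squares shows that the diagonal
entries equal $1$. Lemma~\ref{lem:real} applies with $\epsilon=(+,+,+,-,-,+,+)$,
and also with $\epsilon=(-,+,-,-,+,+,-)$.

After a real rescaling, the Lie algebra becomes
\[(0,0,e^{12},e^{13},e^{14}+e^{23},e^{15}+e^{24}+ae^{13},e^{16}+e^{25}+be^{14}+ce^{23}).\]
Replace $e^6$ with $e^6-ae^4$ and $e^7$ with $e^7-(a+b)e^5$. This removes $a$ and
$b$, and changes $c$ to $c-a-b$, which is nonzero by Theorem~\ref{thm:CR}. Changing
the sign of $\xi$ changes the sign of $c-a-b$, so both $123457H$ and $123457H_1$
are obtained.

Next, consider
\begin{multline*}
\bigl(0,0,a_3e^{12},a_4e^{13}+mye^{12},a_5e^{14}+mxe^{13},a_6e^{15}+be^{23},\\
a_7e^{16}+xe^{25}-ye^{34}+ma_4e^{24}\bigr),
\end{multline*}
where $a_5=ya_3/x$, $b=138m/a_7$ and
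\[
(a_3^2,a_4^2,a_6^2,a_7^2,x^2,y^2,m^2)=
\bigl(-\tfrac{290}{27},\tfrac{1656}{29},8,-161,\tfrac{391}9,\tfrac{9775}{261},\tfrac{98}{69}\bigr).
\]
The Jacobi identity reads $xa_5=ya_3$ and $a_7b=m(a_4^2+x^2+y^2)$; it holds because
$a_4^2+x^2+y^2=138$. The off-diagonal entries of \eqref{eq:E} are multiples of
$xa_5-ya_3$. Since $a_5^2=-\frac{250}{27}$ and $b^2=-168$, the diagonal entries
equal $1$. Lemma~\ref{lem:real} applies with $\epsilon=(-,-,-,+,+,-,-)$. The Lie
algebra is $6$-step with nonabelian derived algebra, so it is $123457F$.
\end{proof}

\section{Reduction to a matrix equation}
Let $\kappa,\kappa_1,\kappa_2$ be nonzero complex numbers with squares
$A,A_1,A_2$. Let $S,T$ be complex symmetric $2\times2$ matrices and
$x,y\in\C^2$. Put $de^1=de^2=0$, $de^3=\kappa e^{12}$ and
\begin{equation}\label{eq:struct}
\begin{split}
de^4&=\kappa_2(S_{11}e^{13}+S_{12}e^{23})+\kappa_1x_1e^{12},\\
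de^5&=\kappa_1(S_{12}e^{13}+S_{22}e^{23})+\kappa_2x_2e^{12},\\
de^6&=\kappa_1e^{14}+\kappa_2e^{25}+\kappa(x_1e^{13}+x_2e^{23}),\\
de^7&=\kappa(y_2e^{16}-y_1e^{26})+\kappa_1y_1e^{34}+\kappa_2y_2e^{35}\\
&\qquad+\kappa_2(T_{12}e^{14}-T_{11}e^{24})+\kappa_1(T_{22}e^{15}-T_{12}e^{25}).
\end{split}
\end{equation}
We write $\Lambda=\diag(A_2,A_1)$, $\Lambda'=\diag(A_1,A_2)$, $\Theta=AI+\Lambda'$
and $Z=xx^T-yy^T$.

\begin{lemma}\label{lem:reduction}
The equations $d^2=0$ and \eqref{eq:E} hold if
\begin{gather}
A+A_1+A_2=-12,\qquad A\tr Z=13+A,\qquad Sx=Ty,\label{eq:R1}\\
\Lambda(S^2-T^2)+Z\Lambda'=I+\Lambda',\label{eq:R2}\\
S\Lambda S-T\Lambda T+AZ=-7I-\Lambda',\label{eq:R3}\\
\begin{pmatrix}\tr(S\Lambda S)+x^T\Theta x&\tr(T\Lambda S)+y^T\Theta x\\
\tr(T\Lambda S)+y^T\Theta x&\tr(T\Lambda T)+y^T\Theta y\end{pmatrix}
=\begin{pmatrix}4&0\\0&1\end{pmatrix}.\label{eq:R4}
\end{gather}
In this case, if $\det S=0$ the Lie algebra has at least three generators, and
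otherwise it is $\n(q,\ell,h)$ with
\begin{equation}\label{eq:triple}
q=S,\qquad \ell=Jy,\qquad h=J(T\Lambda S+yx^T\Theta).
\end{equation}
\end{lemma}
\begin{proof}
The only component of $d^2$ that is not identically zero is
$d^2e^7=-(\tr(T\Lambda S)+y^T\Theta x)e^{123}$.

In \eqref{eq:E}, the entries $(1,3)$, $(2,3)$, $(4,6)$, $(5,6)$ are multiples of
components of $Sx-Ty$. The block $\{4,5\}$ is equivalent to \eqref{eq:R2}. The
entry $(6,6)$ is $A_1+A_2+A\tr Z=1$, and the entry $(7,7)$ appears in
\eqref{eq:R4}.

The trace of \eqref{eq:R3} gives $\tr(S\Lambda S-T\Lambda T)=-15$, so
$\tr(\Lambda'Z)=5-A$ by \eqref{eq:R4}. Hence the entry $(3,3)$ is
\[A-\tr(S\Lambda S)-Ax^Tx-y^T\Lambda'y=A-4+\tr(\Lambda'Z)=1.\]
The block $\{1,2\}$ is
\[-(A+x^T\Lambda'x)I-S\Lambda S-\Lambda'-Axx^T-J(Ayy^T+T\Lambda T)J^T.\]
Since $JYJ^T=(\tr Y)I-Y$ for symmetric $Y$, this equals
$(6-A-\tr(\Lambda'Z))I=I$. All other entries vanish identically.

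If $\det S=0$, some nonzero combination of $e^3,e^4,e^5$ is closed. Otherwise, we
can replace $e^3,e^4,e^5$ with combinations whose differentials are
$e^{12},e^{13},e^{23}$. We then subtract combinations of the new $e^4,e^5$ from
$e^6$ and $e^7$, so as to remove $e^{13},e^{23}$ from their differentials. This
gives \eqref{eq:triple}, up to nonzero factors.
\end{proof}

The last step can be carried out in the real frame of Lemma~\ref{lem:real}. Thus
the triple of the real Lie algebra is \eqref{eq:triple} written in that frame, up
to factors.

\section{An explicit curve of Einstein metrics}
In this section we take $\kappa=\kappa_1=\kappa_2=2i$ and
$2(S,T,x,y)=(B,-iK,-iu,v)$, with $B,K,u,v$ real. The signs
$\epsilon=(+,+,-,+,+,-,+)$ are then as in Lemma~\ref{lem:real}. In terms of
$P=B+iK$ and $w=u-iv$, equations \eqref{eq:R1}--\eqref{eq:R4} become
\begin{equation}\label{eq:P}
|w|^2=9,\quad \re(P\bar w)=0,\quad \re(P\bar P-w\bar w^T)=3I,\quad \tr P^2-2w^Tw=-5,
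\end{equation}
and the triple is $q=B$, $\ell=Jv$, $h=J(KB+2vu^T)$.

\begin{proposition}\label{prop:symmetric}
The Lie algebras $\n_\pm(0)$, $12457J$ and $12457J_1$ have Einstein metrics with
$s>0$.
\end{proposition}
\begin{proof}
Let $u=(\sqrt{9-t},0)$ and $v=(0,\sqrt t)$. Then \eqref{eq:P} is satisfied by
\begin{equation}\label{eq:even}
t=15-\tfrac92\sqrt6,\quad B=\diag\Bigl(\sqrt{\tfrac{23}2-2t},\pm\sqrt{\tfrac52}\Bigr),\quad
K=\sqrt{t+\tfrac12}\begin{pmatrix}0&1\\1&0\end{pmatrix},
\end{equation}
and by
\[t=3\sqrt{11}-6,\quad B=\sqrt{7-t}\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
K=\diag\bigl(\pm\sqrt5,\sqrt{2t-4}\bigr).\]
In both cases $\ell$ is a multiple of $\xi_1$ and $h$ is diagonal. The first
solution gives $\n_\pm(0)$. In the second, $q$ is a multiple of $\xi_1\xi_2$, and
the two choices of sign give the two signs of $\det h$.
\end{proof}

\begin{proposition}\label{prop:split}
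The Lie algebras $12457G$ and $\n_-(\iota)$, $0<\iota\leq\infty$, have Einstein
metrics with $s>0$.
\end{proposition}
\begin{proof}
The polynomial $\Phi(m)=9m^4+6m^3-8m^2-168m+126$ increases on $[2,\frac94]$ from
$-50$ to a positive value; let $m_1$ be its zero there. For $m\in[2,m_1]$, set
\[X=\frac{4(45m^2-180m+268)}{(m+1)(m^2+2)},\qquad Y=108-mX,\]
so that $15<X<21$ and $Y>60$. Define $\sigma\geq0$ and $\delta>0$ by
\[Y^2\sigma^2=-\frac{4\Phi(m)}{5(m^2+2)},\qquad Y^2(\sigma^2+\delta^2)=12m-9,\]
and put
\[g=\sigma+i\delta,\qquad f=\frac{(23-6m)\sigma+i(28-6m)\delta}{m+1}.\]
Substitution gives the identities
\begin{gather*}
2Y\re(f\bar g)=m,\qquad Y(|f|^2+X|g|^2)=9,\\
2(144-X+Y)f^2-24Yfg+(Y^2-288X+2X^2)g^2=-5.
\end{gather*}
Now let
\[P=\begin{pmatrix}(X+Y)g-12f&i\sqrt X(12g-f)\\ i\sqrt X(12g-f)&12f-Xg\end{pmatrix},\qquad
w=\sqrt Y\begin{pmatrix}-\sqrt Xg\\ if\end{pmatrix}.\]
The second and third identities are the first and last equations of \eqref{eq:P}.
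The other two equations of \eqref{eq:P} reduce to
\[|f|^2-24\re(f\bar g)+(X+Y)|g|^2=0,\qquad 12(|f|^2+X|g|^2)-2X\re(f\bar g)=1,\]
which follow from the first two identities and the definitions of $Y$ and $\delta$.

The ratio $\frac{23-6m}{m+1}$ lies in $[2.9,3.7]$, and $\frac{28-6m}{m+1}$ lies in
$[4.4,5.4]$. So for $m<m_1$ we have
\[B_{11},B_{22},K_{22},v_1>0,\qquad B_{12},u_1,u_2,v_2<0.\]
It follows that $v^TBv>0$ and $u^TJBv>0$. At $m=m_1$ the entries
$B_{11},B_{22},u_1,v_2$ vanish, and the others keep their signs. With $e=v$,
formula \eqref{eq:D} gives
\[D=2\det B\;v^TJKBv-2(v^TBv)(u^TJBv).\]
Hence $D<0$ at each zero of $\det B$. At $m=m_1$ we have $\det B<0$ and
$D=-2B_{12}^3K_{22}v_1^2>0$.

At $m=2$ we find $B_{11}=\frac{400}9\sigma$, $B_{22}=\frac{220}9\sigma$,
$B_{12}^2=\frac{176}9\cdot\frac{400}9\delta^2$ and $5\sigma^2=4\delta^2$. So
$\det B=0$, and the Lie algebra is $12457G$ by Theorem~\ref{thm:CR}.

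Let $m_0$ be the largest zero of $\det B$ in $[2,m_1]$. For $m_0<m<m_1$ the Lie
algebra is $\n_-(\iota(m))$. The function $\iota(m)$ tends to $0$ at $m_0$, and it
equals $\infty$ where $D$ changes sign. By continuity it takes every value in
$(0,\infty]$.
\end{proof}

\section{A second curve of Einstein metrics}
It remains to treat $13457I$ and $\n_+(\iota)$ for $\iota>0$. We take $A_1=p$,
$A_2=-r$ and $A=r-p-12$, where
\begin{equation}\label{eq:range}
p>0,\qquad 0<r<4,\qquad A>-38.
\end{equation}
Set $k=(12+p-2r)/(p+r)>1$, $\lambda_1=\frac23(k+2)$, $\lambda_2=\frac23(k-1)$, and
\begin{gather*}
u=\frac{4k+2}3-k\Bigl(1+\frac{13}A\Bigr),\qquad v=u-1-\frac{13}A,\\
c=kv+\lambda_2=(k+1)u-\lambda_1,\qquad
R=\frac{48/r-2k-1}{2(k+2)},\qquad \rho=\frac{2k+1-48/p}{2(k-1)}.
\end{gather*}
Then $u>0$, $v>\frac23k$ and $c>\frac23(k^2+k-1)$. Moreover,
\begin{equation}\label{eq:ids}
(p+r)\lambda_1=2(p+4),\qquad (p+r)\lambda_2=2(4-r),\qquad pu+rv=5-A.
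\end{equation}
We will also use
\begin{align*}
\tau_c&=p-r-rR-p\rho=\frac{9(24+A)}{2(k-1)(k+2)},\\
\tau_u&=r-12+(k+1)rR-pk=\frac{3\bigl((3k^2+4k-1)r-24k\bigr)}{2(k-1)(k+2)},\\
\tau_v&=-12-p-(k+1)r-pk\rho=\frac{3\bigl((3k^2+2k-2)r-12k\bigr)}{2(k-1)^2}.
\end{align*}
Note that $\tau_cc+\tau_uu-\tau_vv=75+2A$, and that $\tau_u\geq0$ implies
$\tau_v>0$.

For $\phi,\psi>0$, write $\chi=\phi+\psi$ and
$F^\pm=\tau_cc+\tau_uue^{\pm2\phi}-\tau_vve^{\mp2\psi}$. Let $\M$ be the set of
$(p,r,\phi,\psi)$ that satisfy \eqref{eq:range}, $F^->5$ and
\begin{gather}
Rcu\sinh^2\phi+cv\cosh^2\psi=(k+1)uv\cosh^2\chi,\label{eq:L1}\\
\rho cv\sinh^2\psi+kuv\cosh^2\chi=cu\cosh^2\phi,\label{eq:L2}\\
F^+F^-=25.\label{eq:L3}
\end{gather}
Eliminating $\chi$ from the first two equations gives
\begin{equation}\label{eq:La}
(kR-k-1)u\sinh^2\phi+\bigl(k+(k+1)\rho\bigr)v\sinh^2\psi=(k+1)u-kv>0.
\end{equation}
On $\M$ we have $0<F^+<5<F^-$. Since
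$F^+-F^-=2(\tau_uu\sinh2\phi+\tau_vv\sinh2\psi)$, this forces $\tau_u<0$.

\begin{lemma}\label{lem:points}
Each point of $\M$ determines an Einstein metric with $s>0$ on some $\n_+(\iota)$,
and the structure constants depend continuously on the point.
\end{lemma}
\begin{proof}
Define $\omega>0$ by $5e^{2\omega}=F^-$. We work in the plane with scalar product
$\mathbf z\cdot\mathbf w=z_0w_0-z_1w_1$. Put
$\mathbf n(\theta)=(\cosh\theta,\sinh\theta)$, $\mathbf m=(\sinh\omega,\cosh\omega)$
and
\begin{gather*}
\bc=\sqrt c\,\mathbf n(\omega),\qquad \bu=\sqrt u\,\mathbf n(\omega+\phi),\qquad
\bv=\sqrt v\,\mathbf n(\omega-\psi),\\
\ba=(k+1)\sqrt{\frac{uv}c}\,\mathbf n(\omega+\chi)
+\lambda_1\sqrt{\frac v{cu}}\,\frac{\cosh\psi}{\sinh\phi}\,\mathbf m,\\
\bb=k\sqrt{\frac{uv}c}\,\mathbf n(\omega-\chi)
+\lambda_2\sqrt{\frac u{cv}}\,\frac{\cosh\phi}{\sinh\psi}\,\mathbf m.
\end{gather*}
By construction,
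\begin{equation}\label{eq:orth}
\ba\cdot\bu=\bc\cdot\bv,\quad \ba\cdot\bc=(k+1)\,\bu\cdot\bv,\quad
\bb\cdot\bv=\bc\cdot\bu,\quad \bb\cdot\bc=k\,\bu\cdot\bv.
\end{equation}
Using $2\sinh\phi\cosh\psi\sinh\chi=\cosh^2\chi+\sinh^2\phi-\cosh^2\psi$ and the
same identity with $\phi,\psi$ exchanged, we can rewrite \eqref{eq:L1} and
\eqref{eq:L2} as
\begin{equation}\label{eq:norms}
\begin{split}
\ba\cdot\ba&=(k+1)v-\lambda_1R=c+v+1-16/r,\\
\bb\cdot\bb&=ku-\lambda_2\rho=c-u+1+16/p.
\end{split}
\end{equation}
In \eqref{eq:struct}, take
\begin{gather*}
(S_{11},T_{11})=-i\ba,\qquad (S_{22},T_{22})=i\bb,\qquad (S_{12},T_{12})=\bc,\\
(x_1,y_1)=\bu,\qquad (x_2,y_2)=i\bv.
\end{gather*}
Then \eqref{eq:R1} and the off-diagonal entries of \eqref{eq:R2}, \eqref{eq:R3}
follow from \eqref{eq:orth} and $k(p+r)+r=-A$. The diagonal entries follow from
\eqref{eq:norms} and \eqref{eq:ids}.

The left-hand side of \eqref{eq:R4} is
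\[\Sigma=r\ba\ba^T-p\bb\bb^T+(p-r)\bc\bc^T+(r-12)\bu\bu^T+(12+p)\bv\bv^T,\]
and $\Sigma_{00}-\Sigma_{11}=3$ by \eqref{eq:R3} and \eqref{eq:ids}. So it suffices
to show that $\Sigma_{00}+\Sigma_{11}\pm2\Sigma_{01}=5$.

Let $z^\pm=z_0\pm z_1$, and let $*$ exchange the two components of a vector. Write
$\bv=*(\alpha\bu+\beta\bc)$. Then \eqref{eq:orth} forces
$\ba=-*(\alpha\bc+(k+1)\beta\bu)$, and \eqref{eq:norms} gives
$R=(k+1)\beta^2-\alpha^2$. This proves the first of the identities
\begin{equation}\label{eq:squares}
\begin{split}
(a^\pm)^2&=(k+1)(v^\pm)^2+R\bigl((k+1)(u^\pm)^2-(c^\pm)^2\bigr),\\
(b^\pm)^2&=k(u^\pm)^2+\rho\bigl((c^\pm)^2-k(v^\pm)^2\bigr).
\end{split}
\end{equation}
The second is proved in the same way, writing $\bu=*(\alpha'\bv+\beta'\bc)$. It
follows that $\Sigma_{00}+\Sigma_{11}\pm2\Sigma_{01}=e^{\pm2\omega}F^\pm=5$.

Lemma~\ref{lem:real} now applies with $\epsilon=(-,+,+,-,-,+,-)$. In the real
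frame, $q$ is proportional to a real matrix with determinant $a_0b_0-c_0^2$. We
have $\cosh(\omega+\chi)\cosh(\omega-\chi)\geq\cosh^2\omega$ and
$k(k+1)uv=c^2+2c-\lambda_1\lambda_2>c^2$. Therefore $a_0b_0>c_0^2$, and $q$ is
definite.
\end{proof}

The next two lemmas control the boundary of $\M$.

\begin{lemma}\label{lem:five}
If \eqref{eq:range}, \eqref{eq:L1} and \eqref{eq:L2} hold and $\phi,\psi>0$, then
$F^+$ and $F^-$ are not both equal to $5$.
\end{lemma}
\begin{proof}
Suppose that they are. Then $\tau_uu\sinh2\phi=-\tau_vv\sinh2\psi$, so
$\tau_u<0<\tau_v$ and
\[5=\tau_cc-\tau_vv(\cosh2\psi+\coth2\phi\sinh2\psi).\]
Since $c<(k+1)u$, equation \eqref{eq:L1} implies
\begin{equation}\label{eq:psi}
Rc>(k+1)v(\cosh2\psi+\coth\phi\sinh2\psi).
\end{equation}
Using $A=((2k+1)r-12k)/(k-1)$, we obtain
\[5>c\Bigl(\tau_c-\frac{\tau_vR}{k+1}\Bigr)=\frac{3cG}{4(k+1)(k-1)^2(k+2)},\]
where
\[G=(2k+1)(3k+2)(k+2)r+\frac{576k}r-(96k^2+180k+48).\]

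Now $\tau_v>0$ gives $\rho<-1$, because $pk<12+p$. Hence $kR>k+1$ by
\eqref{eq:La}. The inequalities $\tau_v>0$ and $kR>k+1$ read
\[\frac{12k}{3k^2+2k-2}<r<\frac{48k}{4k^2+7k+4},\]
so $k>\frac87$. In this range
\[16k(2k+1)(3k+2)(k+2)-(9k^2+15k+3)^2=15k^4+34k^3-23k^2-26k-9>0.\]
The inequality of arithmetic and geometric means then gives $G>12(k^2-1)$. So
$5>9c/((k-1)(k+2))>6$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:limits}
Every sequence in $\M$ has a subsequence with one of the following properties:
\begin{enumerate}
\item it converges in $\M$;
\item $\phi\to0$, $r\to0$, $p\to p_0$, where $p_0$ is the positive root of
$209p^2-1214p-7914$, and $\psi$ has a finite positive limit;
\item $\phi\to\infty$, $k\to\frac32$, $(p,r)\to(\frac{120}{47},\frac{144}{47})$ and
$e^{-2\psi}-kv/c\to0$.
\end{enumerate}
For each small $\phi$ there is exactly one $(p,r,\psi)$ with
$(p,r,\phi,\psi)\in\M$. It is a nondegenerate solution of
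\eqref{eq:L1}--\eqref{eq:L3}, it depends continuously on $\phi$, and $r/\sinh^2\phi$
has a finite positive limit as $\phi\to0$.
\end{lemma}
\begin{proof}
We may assume that $p$, $r$, $t_1=\tanh\phi$ and $t_2=\tanh\psi$ converge.
Equations \eqref{eq:L1} and \eqref{eq:L2} read
\begin{align}
Rcu\,t_1^2(1-t_2^2)+cv(1-t_1^2)&=(k+1)uv(1+t_1t_2)^2,\label{eq:T1}\\
\rho cv\,t_2^2(1-t_1^2)+kuv(1+t_1t_2)^2&=cu(1-t_2^2),\label{eq:T2}
\end{align}
and we have
\begin{equation}\label{eq:F}
F^+=75+2A+\tau_uu(e^{2\phi}-1)+\tau_vv(1-e^{-2\psi}).
\end{equation}

\emph{Step 1: $(p,r)$ does not tend to $(0,0)$.} Otherwise, we may assume that
$p/(p+r)\to\theta$. Then $u/k$, $v/k$ and $c/k^2$ tend to $\frac{17}{12}$, and
\[\frac2{R+1}\to1-\theta,\quad \frac2{1-\rho}\to\theta,\quad
\tau_uu\to\tfrac{51}2(1-3\theta),\quad \tau_vv\to\tfrac{51}2(2-3\theta).\]
Since $\tau_u<0$, we have $\theta\geq\frac13$. The limit of $t_1$ is nonzero, for
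otherwise \eqref{eq:F} would give $\liminf F^+\geq\frac{51}2$. In the limit,
\eqref{eq:T1} becomes $t_1(1-t_2^2)=(1-\theta)(t_1+t_2)$, so $t_2\neq0$. Then
\eqref{eq:T2} becomes $t_2(1-t_1^2)=\theta(t_1+t_2)$. Adding these equations gives
$t_1t_2=0$, a contradiction.

\emph{Step 2: the limit satisfies $p>0$, $r<4$ and $A>-38$.} At $p=0$, $r>0$ we
have $\tau_u=r(12-r)/8>0$, which is impossible. At $r=4$ we have $k=1$, $c=v$ and
$R=\frac32$, against \eqref{eq:psi}. If $\tau_v\geq0$, then $\rho<0$, so $p<16$ and
$A>-28$. Hence $\tau_v<0$ near $A=-38$, and there \eqref{eq:F} gives $F^+<0$.

\emph{Step 3: the limit satisfies $0<t_2<1$.} If $t_2=0$, then \eqref{eq:T2} gives
$c=kv$, which is false. If $t_2=1$, then \eqref{eq:T1} and $c<(k+1)u$ force $r=0$,
and \eqref{eq:T2} gives $\rho c(1-t_1)+ku(1+t_1)=0$. This is impossible, because at
$r=0$ we have $\rho=\frac p8-1$ and
\begin{gather*}
u=\frac{p+17}p,\qquad v=\frac{30p+204}{p(p+12)},\qquad c=\frac{38p+204}{p^2},\\
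ku+\rho c=\frac{23p+66}{4p}>0.
\end{gather*}

\emph{Step 4: the remaining limits.} By \eqref{eq:T1}, $t_1\to0$ if and only if
$r\to0$. If the limit of $t_1$ lies in $(0,1)$, Lemma~\ref{lem:five} shows that we
are in case 1.

If $t_1\to1$, then \eqref{eq:La} gives $kR=k+1$ in the limit, and $\tau_u\to0$
because $F^+$ is bounded. So $4k^2+7k+4=2(3k^2+4k-1)$, that is $k=\frac32$, and
$r=\frac{144}{47}$. Together with \eqref{eq:T2}, this is case 3.

If $t_1\to0$, we set $r=\phi=0$ in \eqref{eq:L2} and find
\[\sinh^2\psi=\frac{16(p+12)(p+17)}{3(23p+66)(5p+34)}.\]
Since $\tau_vv=-\frac14(15p+102)$ at $r=0$, it follows that
\begin{align*}
F^+F^--25&=(75+2A)^2-25-4\tau_vv(75+2A+\tau_vv)\sinh^2\psi\\
&=-\frac{32(209p^2-1214p-7914)}{23p+66}.
\end{align*}
This is case 2. At this point $F^->75+2A>5$.

Finally, put $r=\hat r\sinh^2\phi$. Since $rR\to24/(k+2)$, the system extends
smoothly to $\phi=0$. There, \eqref{eq:L2} determines $\psi$ as a function of $p$,
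\eqref{eq:L3} has the simple root $p_0$, and \eqref{eq:L1} determines $\hat r>0$.
Each of these steps is nondegenerate, so the implicit function theorem gives the
last statement.
\end{proof}

\begin{proposition}\label{prop:definite}
The Lie algebras $13457I$ and $\n_+(\iota)$, $0<\iota\leq\infty$, have Einstein
metrics with $s>0$.
\end{proposition}
\begin{proof}
As $\phi\to0$ in $\M$, the vector $\sqrt r\,\ba$ tends to a positive multiple of
$\mathbf m$, and $\bb,\bc,\bu,\bv$ converge. So the structure constants converge to
those of an Einstein metric with $\kappa_2=0$. In the limit $\omega>0$, hence
$\kappa_2S_{11}$ and $\kappa_1S_{22}$ remain nonzero. The change of basis in
Lemma~\ref{lem:reduction} therefore still applies, and it now gives a form $q$ of
rank one. The limit is $13457I$.

On $\M$, take $e=y$ and consider the continuous function
$\Delta=D/(\det q\;q(y,y))$. Put
\begin{gather*}
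P_1=a_0u_1-c_0v_1,\qquad P_2=c_0u_1-b_0v_1,\\
M_1=c_1u_1-a_1v_1,\qquad M_2=b_1u_1-c_1v_1.
\end{gather*}
From \eqref{eq:triple} we compute
\begin{gather*}
\Delta=-2\,\frac{rM_1P_1+pM_2P_2}{u_1P_1-v_1P_2}+(p+r)c_1
-\frac{(12+p)v_0P_1-(12-r)u_0P_2}{a_0b_0-c_0^2},\\
\iota=\frac{(a_0b_0-c_0^2)(rM_1v_1+pM_2u_1)^2}{(u_1P_1-v_1P_2)^2\,\Delta^2}.
\end{gather*}

As $\phi\to0$, we have $a_0\to\infty$, while $ra_0^2$ and $ra_1^2$ stay bounded.
In the limit $12+p=kp$ and $u_1=\sqrt{u/c}\,c_1$, so
\[\Delta\to pc_1\Bigl(1-k\sqrt{\frac uc}\,\frac{v_0}{b_0}\Bigr).\]
This limit is positive by the definition of $\bb$. It follows that $\iota\to0$.

As $\phi\to\infty$ we are in case 3 of Lemma~\ref{lem:limits}. There $\omega$, $\bc$
and $\bv$ converge, $u_0\to\infty$ and $R\to(k+1)/k$. By \eqref{eq:squares}, the
components of $\bu/u_0$, $\ba/u_0$ and $\bb/u_0$ tend to $1$, $(k+1)/\sqrt k$ and
$\sqrt k$ respectively. Write $z=\sqrt k\,v_1$ and $d=c_0-c_1>0$ for the limiting
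values. Then $\sqrt k\,v_0=z+d$, because $e^{-2\psi}=kv/c$. We obtain
\begin{align*}
47\Delta\to{}&-288\bigl(c_1-\tfrac53z\bigr)-144(c_1+d-z)+264c_1\\
&\quad-456(z+d)+168(c_1+d-z)=-432d.
\end{align*}
Hence $\Delta<0$ at all points of $\M$ with $\phi$ large.

By Lemma~\ref{lem:limits}, each set $\M\cap\{\phi_0\leq\phi\leq\phi_1\}$ is compact,
and the system \eqref{eq:L1}--\eqref{eq:L3} has Brouwer degree $\pm1$ on the region
$F^->5$ when $\phi=\phi_0$ is small. By the Leray--Schauder continuation principle
\cite{LS}, this compact set has a connected component that meets both $\phi=\phi_0$
and $\phi=\phi_1$. Take $\phi_1$ large, and adjoin the branch $0<\phi\leq\phi_0$.
On the resulting connected set $\Delta$ changes sign, so $\iota$ takes the value
$\infty$. It also takes arbitrarily small values, hence every value in
$(0,\infty]$.
\end{proof}

We have now covered the whole list of Theorem~\ref{thm:CR}.

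\begin{theorem}\label{thm:seven}
A nilpotent Lie algebra of dimension seven has an Einstein metric with $s\neq0$ if
and only if all its derivations are traceless.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:CR}, \cite[Theorem~2.2]{FFS} and
Propositions~\ref{prop:filiform}, \ref{prop:symmetric}, \ref{prop:split}
and~\ref{prop:definite}.
\end{proof}

By \cite{Conti}, the same statement is false in every higher dimension.

\begin{corollary}\label{cor:sevensig}
Each of the signatures $(5,2)$, $(4,3)$, $(3,4)$, $(2,5)$ is realized by an Einstein
metric with $s>0$ on a nilpotent Lie algebra, and also by one with $s<0$.
\end{corollary}
\begin{proof}
The proof of Proposition~\ref{prop:filiform} gives $(5,2)$, $(3,4)$ and $(2,5)$
with $s>0$. For the solution \eqref{eq:even}, the nonzero constants $c_{ijk}$ have
indices
\[123,\ 124,\ 134,\ 235,\ 136,\ 146,\ 256,\ 147,\ 167,\ 257,\ 357.\]
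Each of these triples meets $\{2,3,4,6,7\}$ in two elements. So
Lemma~\ref{lem:real} also applies with $\epsilon=(+,-,+,-,+,+,-)$, which gives
$(4,3)$. Changing the sign of a metric reverses both the signature and the sign of
$s$.
\end{proof}

\section{Lorentzian metrics of negative scalar curvature}
Suppose that in an orthonormal basis each monomial $e^{ij}$ occurs in at most one
$de^k$, and that the monomials in each $de^k$ have disjoint indices. Such a basis
is nice in the sense of \cite{LW}, and the Ricci operator \eqref{eq:ricci} is then
diagonal. As in \cite{CRnice}, the Einstein condition is linear in the weights
$\epsilon_i\epsilon_j\epsilon_kc_{ijk}^2$, $i<j$. Indeed, the $k$-th eigenvalue of
$2\ric$ is the sum of the weights of the monomials in $de^k$, minus the sum of the
weights of the monomials that contain $e^k$.

\begin{theorem}\label{thm:lorentz}
In dimension $19$, and in every sufficiently large dimension, there is a nilpotent
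Lie algebra with a Lorentzian Einstein metric of negative scalar curvature.
\end{theorem}
\begin{proof}
Fix integers $L,M\geq2$ and $m_1,m_2\geq0$, and numbers $\alpha,\beta\in(0,1)$. Take
an orthonormal coframe formed by
\[x,\ y,\ t,\ z_1,\ z_2,\ f_0,\dots,f_L,\ g_0,\dots,g_M\]
and $m_1+m_2$ further pairs of closed forms, where only $t$ is timelike. The
dimension is $n=7+L+M+2(m_1+m_2)$. Let $\Omega_1$ be the sum of the wedge products
of the first $m_1$ pairs, and $\Omega_2$ the sum for the others. Put
\[N_1=L+m_1+1+\alpha,\qquad N_2=M+m_2+1+\beta.\]
Let $x,y,f_0,g_0$ be closed, and set
\begin{gather*}
dt=\sqrt{N_1+N_2+1}\;x\wedge y,\\
df_1=\sqrt\alpha\;x\wedge f_0,\qquad
df_j=\sqrt{2\alpha+j-2}\;x\wedge f_{j-1}\quad(2\leq j\leq L),\\
dg_1=\sqrt\beta\;y\wedge g_0,\qquad
dg_j=\sqrt{2\beta+j-2}\;y\wedge g_{j-1}\quad(2\leq j\leq M),\\
dz_1=\sqrt{N_1}\;y\wedge t+\sqrt{2\alpha+L-1}\;x\wedge f_L+\sqrt{1-\alpha}\;f_0\wedge f_1+\Omega_1,\\
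dz_2=\sqrt{N_2}\;x\wedge t+\sqrt{2\beta+M-1}\;y\wedge g_M+\sqrt{1-\beta}\;g_0\wedge g_1+\Omega_2.
\end{gather*}
Every monomial here is closed, so this defines a nilpotent Lie algebra, and the
basis is nice. The three terms that involve $t$ have negative weight, and all other
terms have positive weight.

By the rule above, $2\ric$ has eigenvalue $-1$ on every basis vector except
possibly those dual to $x$ and $y$. For $x$, the condition is
$(2L+1)\alpha+\binom L2=2+N_1+2N_2$, and symmetrically for $y$. So
$\ric=-\frac12\mathrm{Id}$ precisely when
\begin{equation}\label{eq:ab}
2L\alpha-2\beta=m_1+2m_2-a_1,\qquad 2M\beta-2\alpha=2m_1+m_2-a_2,
\end{equation}
where $a_1=\binom L2-L-2M-5$ and $a_2=\binom M2-M-2L-5$. For $L=M=6$ and
$m_1=m_2=0$ the solution is $\alpha=\beta=\frac45$, and $n=19$.

Now let $n$ be large. For an integer $K\equiv n+1\pmod2$, put
\[L=\lceil K/2\rceil,\quad M=\lfloor K/2\rfloor,\quad m=\tfrac12(n-7-K),\quad
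\delta(K)=3m-a_1-a_2.\]
Then $\delta(K)-\delta(K+2)=K-3$. Choose the largest $K$ such that $\delta(K)>0$.
It satisfies $\delta(K)\leq K-3$, and it tends to infinity with $n$. Set
\[c_1=\lfloor\delta(K)/2\rfloor,\quad c_2=\lceil\delta(K)/2\rceil,\quad
m_1=a_2+c_2-m,\quad m_2=a_1+c_1-m.\]
We have $a_i=K^2/8+O(K)$ and $m=K^2/12+O(K)$, so $m_1,m_2>0$. Moreover
$m_1+m_2=m$, so the dimension is $n$.

The right-hand sides of \eqref{eq:ab} are now $c_1$ and $c_2$. They are
nonnegative, not both zero, and smaller than $2M-2$. The inverse of the matrix of
\eqref{eq:ab} has positive entries, and it maps $(2L-2,2M-2)$ to $(1,1)$. Hence the
solution satisfies $0<\alpha,\beta<1$.
\end{proof}

\begin{corollary}\label{cor:allsig}
For all but finitely many pairs $n_+,n_-\geq1$, there is a nilpotent Lie algebra
with an Einstein metric of signature $(n_+,n_-)$ and $s\neq0$.
\end{corollary}
\begin{proof}
We may assume that $n_-\leq n_+$ and that $n=n_++n_-$ is large. An orthogonal direct
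sum of Lie algebras with $\ric=-\frac12\mathrm{Id}$ has the same property. If $n_-$
is $1$ or $2$, take one or two summands from Theorem~\ref{thm:lorentz}.

Otherwise, write $n_--1$ as a sum of $j=\lceil(n_--1)/5\rceil$ integers between $2$
and $5$. Take $j$ seven-dimensional summands from Corollary~\ref{cor:sevensig}, with
$s<0$ and with these numbers of minus signs. The remaining dimension is
$n-7j\geq\frac3{10}n-5$, and it can be filled by one Lorentzian summand.
\end{proof}

\begin{thebibliography}{10}
\bibitem{BT} M.~Boucetta and O.~Tibssirte, Classification of Einstein Lorentzian
3-nilpotent Lie groups with 1-dimensional nondegenerate center, arXiv:2007.12151.
\bibitem{Conti} D.~Conti, Nilpotent Lie groups without an Einstein metric,
arXiv:2612.49130.
\bibitem{CR} D.~Conti and F.~A.~Rossi, Einstein nilpotent Lie groups,
\emph{J. Pure Appl. Algebra} 223 (2019), 976--997.
\bibitem{CRnice} D.~Conti and F.~A.~Rossi, Indefinite Einstein metrics on nice Lie
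groups, arXiv:1805.08491.
\bibitem{CRsurvey} D.~Conti and F.~A.~Rossi, Ricci-flat and Einstein
pseudoriemannian nilmanifolds, \emph{Complex Manifolds} 6 (2019), 170--193.
\bibitem{FFS} M.~Fern\'andez, M.~Freibert and J.~S\'anchez, A non Ricci-flat
Einstein pseudo-Riemannian metric on a 7-dimensional nilmanifold, arXiv:2007.13398.
\bibitem{Gong} M.-P.~Gong, \emph{Classification of nilpotent Lie algebras of
dimension 7 (over algebraically closed fields and $\R$)}, Ph.D. thesis, University
of Waterloo, 1998.
\bibitem{LW} J.~Lauret and C.~Will, Einstein solvmanifolds: existence and
non-existence questions, \emph{Math. Ann.} 350 (2011), 199--225.
\bibitem{LS} J.~Leray and J.~Schauder, Topologie et \'equations fonctionnelles,
\emph{Ann. Sci. \'Ecole Norm. Sup.} 51 (1934), 45--78.
\bibitem{Milnor} J.~Milnor, Curvatures of left invariant metrics on Lie groups,
\emph{Adv. Math.} 21 (1976), 293--329.
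\end{thebibliography}
\end{document}
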